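\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\begin{document}
\title{A fixed point proof for the fully nonlinear Yamabe problem
on locally conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a simpler proof of the existence and compactness theorem
of A.~Li and Y.Y.~Li \cite[Theorem 1]{LL2}. A single gradient estimate,
valid at once for the critical equation and for all subcritical ones,
yields the compactness directly and the existence through Schaefer's
fixed point theorem. No result on the Yamabe equation is needed. The
Harnack type inequality of \cite{LL2} is a separate result, which we
neither use nor reprove.

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of
dimension $n\ge3$. Its Schouten tensor is
$A_g=\frac1{n-2}\big(Ric_g-\frac{R_g}{2(n-1)}g\big)$, and $\lambda(A_g)$
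is the vector of eigenvalues of $g^{-1}A_g$. We write conformal metrics
as $\hat g=u^{\frac4{n-2}}g=e^{-2w}g$, so that
\begin{equation}
A_{\hat g}=W[w]:=\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2g+A_g.
\label{change}
\end{equation}

The hypotheses on the nonlinearity are as follows. The set
$\Gamma\subset\mathbb R^n$ is an open, convex, symmetric cone with vertex
at $0$, the function $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is
symmetric and concave, and
\begin{gather}
\{\lambda\mid\lambda_i>0\text{ for all }i\}\subset\Gamma\subset
\{\lambda\mid\lambda_1+\dots+\lambda_n>0\},\label{cone}\\
f|_{\partial\Gamma}=0,\qquad f_{\lambda_i}(\lambda)>0\quad\text{and}\quad
\lim_{s\to\infty}f(s\lambda)=\infty\quad
(\lambda\in\Gamma,\ 1\le i\le n).\label{hyp}
\end{gather}

\begin{thm}[Li and Li \cite{LL2,LL3}]\label{t1}
Let $(f,\Gamma)$ be as above. Suppose that $(M,g)$ is locally conformally
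flat and that $\lambda(A_g)\in\Gamma$ on $M$. Then the problem
\begin{equation}
f(\lambda(A_{\hat g}))=1,\quad\lambda(A_{\hat g})\in\Gamma
\qquad\text{on }M,\qquad \hat g=u^{\frac4{n-2}}g,
\label{main}
\end{equation}
has a smooth positive solution $u$. Unless $(M,g)$ is conformally
diffeomorphic to the round sphere, every such solution obeys
\begin{equation}
\|u\|_{C^m(M,g)}+\|u^{-1}\|_{C^m(M,g)}\le C(M,g,f,\Gamma,m),
\qquad m=1,2,\dots
\label{compact}
\end{equation}
\end{thm}

The model pairs are $(\sigma_k^{1/k},\Gamma_k)$, where $\sigma_k$ is the
$k$-th elementary symmetric function and $\Gamma_k$ is its G\aa rding
cone. The case $k=1$ is Schoen's theorem \cite{S0,S1}. Chang, Gursky and
Yang \cite{CGY} treated $k=2$, $n=4$, with no assumption of conformal
flatness. All $k$ were covered by Li and Li \cite{LL1}, and Guan and Wang
\cite{GW} independently obtained existence for $k\ne\frac n2$ by a flow.
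For general $(f,\Gamma)$ the proof is outlined in \cite{LL2} and given in
full in \cite{LL3}; see also Guan, Lin and Wang \cite{GLW}.

\begin{rem}\rm
In \cite{LL2,LL3} a solution is produced by deforming $(f,\Gamma)$ to
$(\sigma_1,\Gamma_1)$. This requires the degree theory for fully
nonlinear operators of \cite{L}, and Schoen's computation of the degree
of the Yamabe equation \cite{S1}, which in turn uses the Liouville
theorem of \cite{CGS}. The estimates require a separate argument, based
on the classification of solutions on $\mathbb S^n$, when $\pi_1(M)$ is
finite. We use none of these results. We keep $(f,\Gamma)$ fixed and
vary only the exponent. The main observation is that the background
metric $g$, like any metric, satisfies a reflection inequality across
small spheres, and that this inequality has the sign needed to move
spheres in the subcritical equations. A comparison of volumes replaces
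the classification on $\mathbb S^n$. As in the earlier proofs, we rely on
the Schoen--Yau embedding theorem and on standard elliptic theory.
\end{rem}

\begin{rem}\rm
Several ingredients are borrowed. Reflection on the universal cover and
deformation of the exponent both occur in \cite{S1}. Deriving a gradient
bound from reflections, in a range fixed by a given metric, is Ye's idea
for the Yamabe flow \cite{Y}; fully nonlinear versions are in
\cite{GW,LL1,LL2,GLW}. Step 2 is a variant of an estimate of S.~Chen
\cite{Ch}. Equations like the one in Lemma \ref{l2} are well known, see
for instance \cite{DN}, and Trudinger and Wang \cite{TW} applied
Leray--Schauder theory to a solution operator for $\sigma_k$,
$k>\frac n2$. The versions we need are all proved below.
\end{rem}

We begin the proof with the reduction, made also in \cite{LL3}, to $f$
homogeneous of degree one. For $\lambda\in\Gamma$ the concave function
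$s\mapsto f(s\lambda)$ vanishes at $0$ and tends to $\infty$, so its
derivative is positive. Hence $f(\lambda/\tilde f(\lambda))=1$ defines a
smooth, positive, symmetric, $1$-homogeneous function $\tilde f$ on
$\Gamma$, and implicit differentiation gives $\tilde f_{\lambda_i}>0$. It
is concave because $\{\tilde f\ge1\}=\{f\ge1\}$ is convex. If
$\lambda^j\to\lambda\in\partial\Gamma$, then $f(\lambda^j/\epsilon)\to0$
for each $\epsilon>0$, so $\tilde f(\lambda^j)\to0$. Since
$\{\tilde f=1\}=\{f=1\}$, we may replace $f$ by $\tilde f$.

The symmetric matrices with eigenvalues in $\Gamma$ form an open convex
cone. On this cone $F(W):=f(\text{eigenvalues of }W)$ is smooth and
concave, and $(F^{ij}):=(\partial F/\partial W_{ij})$ is positive
definite \cite{CNS}. We evaluate $F$ on tensors in $g$-orthonormal frames
unless otherwise stated. Call $w\in C^2(M)$ \emph{admissible} if $W[w]$
lies in the cone everywhere. In that case
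\begin{equation}
f(\lambda(A_{\hat g}))=e^{2w}F(W[w]),\qquad\hat g=e^{-2w}g.
\label{scale}
\end{equation}
The function $0$ is admissible. By (\ref{change}) and the monotonicity of
$F$, every admissible $w$ therefore satisfies
\begin{equation}
\begin{aligned}
F(W[w])&\le F(A_g)\quad\text{at a maximum point of }w,\\
F(W[w])&\ge F(A_g)\quad\text{at a minimum point of }w.
\end{aligned}
\label{extreme}
\end{equation}

The Schoen--Yau theorem states that a conformal immersion into the round
sphere $(\mathbb S^n,g_0)$ of a complete connected $n$-manifold of
nonnegative scalar curvature, $n\ge3$, is injective (\cite{SY}; see
\cite{LUY,CL} for the completion of the proof in low dimensions). As
$R_g>0$ by (\ref{cone}), it applies to the developing map of the
universal cover of $M$. Thus $M=\Omega/G$, where
$\Omega\subset\mathbb S^n$ is open and the deck group $G$ consists of
M\"obius transformations. Functions and metrics on $M$ keep their names
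when lifted to $\Omega$.

If $G$ is trivial, then $\Omega$ is compact, so $\Omega=\mathbb S^n$ and
a constant multiple of $g_0$ solves (\ref{main}). Nothing more is
asserted in this case. From now on $G$ is nontrivial.

\medskip
\noindent{\bf Step 1.}\ {\it There is a constant $C$, depending only on
$(M,g)$, with the following property. If $w$ is admissible and
$\hat g=e^{-2w}g$ satisfies
\begin{equation}
f(\lambda(A_{\hat g}))=c\,e^{sw}\qquad\text{on }M
\label{family}
\end{equation}
for some constants $c>0$ and $s\ge0$, then $|\nabla w|\le C$ on $M$.}
\medskip

Let $B_r(p)$ denote the open geodesic balls of $g_0$. Take a compact set
$E\subset\Omega$ whose $G$-translates cover $\Omega$, and a compact
neighborhood $K\subset\Omega$ of $E$. Fix $r_1\in(0,\frac\pi2)$ so small
that $\overline B_{r_1}(x)\subset K$ for $x\in E$, and that for $p\in K$
the ball $\overline B_{r_1}(p)$ lies in $\Omega$ and has pairwise
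disjoint $G$-translates.

For $p\in K$ and $0<r<r_1$, let $\tau_r$ be the inversion in
$\partial B_r(p)$. It exchanges $\overline B_r(p)$ and
$N_r:=\mathbb S^n\setminus B_r(p)$. In polar coordinates about $p$ it is
the map $(\rho,\theta)\mapsto(\rho^*,\theta)$ with
$\tan\frac\rho2\tan\frac{\rho^*}2=\tan^2\frac r2$, and its conformal
factor is
\begin{equation}
|\tau_r'|=\frac{\sin\rho^*}{\sin\rho}\le\frac{\tan^2(r/2)}{\sin^2(\rho/2)}.
\label{factor}
\end{equation}
Let $h=e^{2U}g_0$ be the lift of a $C^2$ metric conformal to $g$, and put
$U=+\infty$ outside $\Omega$. We compare $h$ with its reflection by
writing $h=e^{2D^h_r}\tau_r^*h$ on $N_r$, that is,
\[
D^h_r:=U-U\circ\tau_r-\log|\tau_r'|.
\]
Away from the antipode of $p$ this equals $V-V\circ\tau_r$, where
$V=U+\log\sin\rho$. In particular,
\begin{equation}
D^h_r=0,\quad\partial_\rho D^h_r=2(\partial_\rho U+\cot r)
\qquad\text{on }\partial B_r(p).
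\label{bdry}
\end{equation}
The next lemma involves no equation.

\begin{lem}\label{l1}
For each such $h$, the function $U:\mathbb S^n\to(-\infty,+\infty]$ is
continuous, and there is $r_h\in(0,r_1)$ such that $D^h_r\ge0$ on $N_r$
for all $p\in K$ and $0<r\le r_h$.
\end{lem}

\noindent{\it Proof.}\ A round ball $B$ of radius $r$ carries the
hyperbolic metric
\[
H_B=\frac{\sin^2r}{(\cos\rho-\cos r)^2}\,g_0\ge\cot^2(r/2)\,g_0,
\]
where $\rho$ is the distance to its center, and M\"obius maps between
balls preserve these metrics. Cover $E$ by finitely many balls
$B'=\overline B_{r_1/2}(x)$, $x\in E$, and let $B=B_{r_1}(x)$. For some
$\kappa>0$ we have $h\ge\kappa H_B$ on $B'$, and hence
$h\ge\kappa H_{\gamma B}$ on $\gamma B'$ for all $\gamma\in G$. The balls
$\gamma B$ are disjoint, so only finitely many have radius above a given
positive number. Consequently each sublevel set of $U$ meets only
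finitely many of the compact sets $\gamma B'$, which cover $\Omega$. The
sublevel sets are thus compact, and $U$ is continuous.

Let $K'\subset\Omega$ be the closed $r_1$-neighborhood of $K$. Choose
$\delta\in(0,r_1)$ with $\cot\delta\ge\max_{K'}|\nabla U|_{g_0}$, and let
$r<\delta$. Since $V$ is nondecreasing in $\rho\in(0,\delta]$, we have
$D^h_r\ge0$ where $r\le\rho\le\delta$. Where $\rho\ge\delta$,
(\ref{factor}) gives
\[
D^h_r\ge\min_{\mathbb S^n}U-\max_{K'}U
+2\log\frac{\sin(\delta/2)}{\tan(r/2)},
\]
which is positive for small $r$, uniformly in $p$. \hfill$\Box$
\medskip

Let $r_g$ be the radius given by Lemma \ref{l1} for the background metric
$g$. Let $\hat g$ solve (\ref{family}), fix $p\in K$, and write
$D_r=D^{\hat g}_r$. We claim that the same radius works for $\hat g$:
\begin{equation}
D_r\ge0\quad\text{on }N_r\qquad\text{for all }0<r\le r_g.
\label{claim}
\end{equation}

For $r\le r_g$ put $g^*=\tau_r^*\hat g$ and $w^*=w\circ\tau_r$. On
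$N_r\cap\Omega$ we have $w-w^*=D^g_r-D_r\ge-D_r$. Since $s\ge0$, it
follows that
\begin{equation}
f(\lambda(A_{\hat g}))-f(\lambda(A_{g^*}))
=c\,(e^{sw}-e^{sw^*})\ge-c\,s\,e^{sw^*}D_r.
\label{sign}
\end{equation}
Now $\hat g=e^{2D_r}g^*$. With frames and derivatives taken with respect
to $g^*$, the left side of (\ref{sign}) is, by (\ref{change}),
\[
F\Big(e^{-2D_r}\big(A_{g^*}-\nabla^2D_r+dD_r\otimes dD_r
-\tfrac12|\nabla D_r|^2g^*\big)\Big)-F(A_{g^*}).
\]
Let $(a^{ij})$ be the mean of $(F^{ij})$ over the segment joining these
two arguments. It is continuous and positive definite, and (\ref{sign})
gives
\[
a^{ij}\nabla_{ij}D_r\le C'\,(|\nabla D_r|+|D_r|)
\]
on each compact subset of $N_r\cap\Omega$. The constant $C'$ may depend
on the subset and on the solution. The strong maximum principle and the
Hopf lemma \cite[\S3.2]{GT} therefore apply at the zeros of $D_r$
whenever $D_r\ge0$.

Let $\bar r\le r_g$ be the largest number such that $D_r\ge0$ for all
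$r\in(0,\bar r]$. It exists by Lemma \ref{l1} for $\hat g$ and the
continuity of $D_r(x)$ in $(r,x)$. Suppose that $\bar r<r_g$. Then there
are $r_j\downarrow\bar r$ such that $D_{r_j}$ has a negative minimum, at
a point $x_j$. This point lies in $\Omega$ and in the interior of
$N_{r_j}$, so $\nabla D_{r_j}(x_j)=0$. A limit point $x\in N_{\bar r}$ of
the $x_j$ satisfies $D_{\bar r}(x)=0$. Hence $x\in\Omega$ and
$\nabla D_{\bar r}(x)=0$. If $D_{\bar r}$ were positive in the interior
of $N_{\bar r}$, then $x$ would be a boundary point, contrary to the Hopf
lemma. So $D_{\bar r}$ has an interior zero. In the interior of
$N_{\bar r}$, which is connected, the zero set is closed by continuity
and open by the strong maximum principle. Thus $D_{\bar r}\equiv0$.

This means that $\Omega=\mathbb S^n$ and that $\tau_{\bar r}$ is an
isometry of $\hat g$. So $B=B_{\bar r}(p)$ carries exactly half of the
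$\hat g$-volume of $\mathbb S^n$, and so does $\gamma B$ for a nontrivial
$\gamma\in G$. But $\overline B$ and $\gamma\overline B$ are disjoint, so
they leave out a nonempty open set, which has positive volume. This
contradiction proves (\ref{claim}).

Write $\hat g=e^{2\hat U}g_0$. By (\ref{claim}) and (\ref{bdry}),
$\partial_\rho\hat U\ge-\cot r_g$ on $\partial B_{r_g}(p)$ for every
$p\in K$. Every unit vector at a point of $E$ is the outer normal of one
of these balls. Hence $|\nabla\hat U|_{g_0}\le\cot r_g$ on $E$. As
$w+\hat U$ is a smooth function determined by $g$, and $E$ projects onto
$M$, this completes Step 1.

\medskip
\noindent{\bf Step 2.}\ {\it Let $w\in C^4(M)$ be an admissible solution
of
\[
F(W[w])=\psi:=e^{\beta w+\phi},\qquad\text{where }\beta\in\mathbb R,\quad
|\beta|+\|w\|_{C^0}+\|\phi\|_{C^3}\le\Lambda.
\]
Then $\|w\|_{C^{4,1/2}}\le C$ and the eigenvalues of $W[w]$ lie in a
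compact subset of $\Gamma$, where $C$ and the subset depend only on
$(M,g)$, $(f,\Gamma)$ and $\Lambda$. If $\phi$ is constant, then $w$ is
smooth, and $\|w\|_{C^m}$ is bounded in terms of these data and $m$.}
\medskip

Let $\mu(x)$ be the largest eigenvalue of $\nabla^2w(x)$. By
(\ref{cone}) the trace of $W[w]$ is positive, so
$\frac{n-2}2|\nabla w|^2\le\Delta w+C\le n\mu+C$. In particular
$\Delta w\ge-C$, and therefore
\begin{equation}
|\nabla w|^2+|\nabla^2w|\le C\max\{\mu,1\}\qquad\text{on }M.
\label{trace}
\end{equation}
Let $\mu+|\nabla w|^2$ attain its maximum at $\bar x$. By (\ref{trace}),
a $C^2$ bound will follow from $\mu(\bar x)\le C$, and we may assume
$\mu(\bar x)\ge1$. We compute at $\bar x$, in an orthonormal frame with
$w_{11}=\mu$; subscripts denote covariant derivatives. Put
\[
\Theta=\sum_iF^{ii},\qquad
L=F^{ij}\nabla_i\nabla_j+(2F^{ij}w_j-\Theta w_i)\nabla_i.
\]
We have $|F^{ij}|\le\Theta$. Concavity and homogeneity give
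\[
0<F(I)\le F(W)+F^{ij}(\delta_{ij}-W_{ij})=\Theta.
\]
By (\ref{trace}), $\psi_k=O(\mu^{1/2})$ and $\psi_{11}=O(\mu)$. Also,
reordering the indices of a third or fourth derivative of $w$ costs
$O(\mu^{1/2})$ or $O(\mu)$, respectively.

Differentiating the equation once gives $Lw_k=O(\Theta\mu^{1/2})$, whence
\[
L|\nabla w|^2=2w_kLw_k+2F^{ij}w_{ki}w_{kj}
\ge2F^{ij}w_{1i}w_{1j}-C\Theta\mu.
\]
Differentiating it twice and using concavity gives
$F^{ij}W_{ij,11}\ge\psi_{11}$. By (\ref{change}), this yields
\[
Lw_{11}\ge\Theta\sum_kw_{k1}^2-2F^{ij}w_{1i}w_{1j}-C\Theta\mu.
\]
Extend the frame by parallel transport along geodesics from $\bar x$.
Then $w_{11}+|\nabla w|^2$ has a local maximum at $\bar x$, and adding
the two inequalities we obtain
\[
0\ge L(w_{11}+|\nabla w|^2)\ge\Theta(\mu^2-C\mu).
\]
Thus $\|w\|_{C^2}\le C$.

Since $\psi\ge1/C$ and $f=0$ on $\partial\Gamma$, the eigenvalues of
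$W[w]$ stay in a compact subset of $\Gamma$. The equation is therefore
uniformly elliptic along $w$, and it is concave in $\nabla^2w$. The
Evans--Krylov theorem \cite[Theorem 17.14]{GT} bounds $w$ in
$C^{2,\alpha}$ for some $\alpha>0$, and Schauder theory gives the
remaining assertions of Step 2.

\medskip
We can now prove (\ref{compact}). By (\ref{scale}), problem (\ref{main})
reads $F(W[w])=e^{-2w}$. From (\ref{extreme}) we get $\max w\ge-C$ and
$\min w\le C$, while Step 1 with $s=0$ gives $\max w-\min w\le C$. So
$|w|\le C$, and Step 2 bounds all derivatives of $w$. Since
$u=e^{-\frac{n-2}2w}$, this is (\ref{compact}).

\medskip
\noindent{\bf Step 3.}\ {\it Problem (\ref{main}) has a smooth solution.}
\medskip

We first solve an equation whose right side increases with $w$.

\begin{lem}\label{l2}
For each $\phi\in C^3(M)$ the equation $F(W[w])=e^{w+\phi}$ has exactly
one admissible solution $w=S(\phi)\in C^{4,1/2}(M)$. The map
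$S:C^3(M)\to C^3(M)$ is continuous and compact.
\end{lem}

\noindent{\it Proof.}\ Let $w,\tilde w$ be solutions for
$\phi,\tilde\phi$. At a maximum point of $w-\tilde w$ we have
$W[w]\le W[\tilde w]$, so $w+\phi\le\tilde w+\tilde\phi$ there. By
symmetry,
\begin{equation}
\|w-\tilde w\|_{C^0}\le\|\phi-\tilde\phi\|_{C^0},
\label{lip}
\end{equation}
which gives uniqueness. The function $0$ is the solution for
$\phi_0=\log F(A_g)$. So (\ref{lip}) and Step 2 bound any solution in
$C^{4,1/2}$ in terms of $\|\phi\|_{C^3}$, and keep the eigenvalues of
$W[w]$ in a compact subset of $\Gamma$. The set of $t\in[0,1]$ for which
the equation with datum $(1-t)\phi_0+t\phi$ is solvable is therefore
closed, and it contains $0$. It is open by the implicit function theorem,
since the linearization is elliptic with negative zeroth order
coefficient, hence invertible from $C^{4,1/2}$ to $C^{2,1/2}$. This
proves existence. The $C^{4,1/2}$ bound makes $S$ compact and, together
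with (\ref{lip}), continuous. \hfill$\Box$
\medskip

Schaefer's theorem \cite[Theorem 11.3]{GT} says that a continuous compact
map $T$ of a Banach space into itself has a fixed point if the solutions
of $v=tT(v)$, $0\le t\le1$, form a bounded set. Fix $x_0\in M$ and define
$T$ on $C^3(M)$ by
\[
T(v)=S(-3v)-S(-3v)(x_0).
\]
Suppose that $v=tT(v)$ with $0\le t\le1$. Put $z=T(v)$ and
$c=e^{S(-3v)(x_0)}$. Since $W[\,\cdot\,]$ is unchanged by adding a
constant, $z$ is admissible and
\begin{equation}
F(W[z])=c\,e^{(1-3t)z},\qquad z(x_0)=0.
\label{fixed}
\end{equation}
By (\ref{scale}), the metric $e^{-2z}g$ solves (\ref{family}) with
$s=3(1-t)\ge0$. Step 1 gives $|z|\le C$, independently of $c$ and $t$.
Then (\ref{extreme}) and (\ref{fixed}) give $|\log c|\le C$. Step 2, with
$\beta=1-3t$ and $\phi=\log c$, now shows that $z$ is smooth and that
$\|v\|_{C^3}\le\|z\|_{C^3}\le C$.

Hence $T$ has a fixed point $z$. It is smooth and satisfies (\ref{fixed})
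with $t=1$, that is, $f(\lambda(A_{e^{-2z}g}))=c$. The metric
$\hat g=c\,e^{-2z}g$ solves (\ref{main}), and the proof of
Theorem~\ref{t1} is complete.

\end{document}
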